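\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}

\begin{document}

\begin{center}
{\bf \large A short proof of the primitive--PI dichotomy for prime automaton algebras}\\
\vspace{7mm}
AMS Subject Classification: 16P90, 16D60\\
Keywords: monomial algebras, primitive rings, polynomial identities, automata, prefix codes.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bell and Pekcagliyan proved that a prime monomial algebra which is finitely presented, or more generally is defined by a finite state automaton, is primitive unless it is a PI algebra of GK dimension one. We give a short self-contained proof. The nonzero words of such an algebra are the subwords of the elements of a monoid of words. If two distinct elements of this monoid have the same length, then one explicit linear functional shows that the algebra is primitive. If not, the algebra embeds in a matrix ring over a polynomial ring in one variable.
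\end{abstract}

\section{Introduction}

Let $k$ be a field and let $\Sigma$ be a finite alphabet. A \emph{monomial algebra} is a quotient
$$A \ = \ k\{\Sigma\}/I$$
of the free algebra by an ideal generated by words. The words outside $I$ form a basis of $A$, so one may hope to read the ring theoretic properties of $A$ directly from these words. Many results of this kind are collected by Belov, Borisenko, and Latyshev \cite{BBL}. Here the properties are satisfying a polynomial identity (being \emph{PI}) and being \emph{primitive}, by which we always mean both left and right primitive.

The study of algebras of quadratic growth led Bell and Smoktunowicz \cite[Question 3.3]{BS} to the following trichotomy, which is stated as a conjecture in \cite{BP}.

\begin{conj}\label{conj: tri}
A prime monomial algebra with zero Jacobson radical is primitive or PI.
\end{conj}

Bell and Pekcagliyan \cite{BP} settled this for finitely presented monomial algebras and for the larger class of \emph{automaton algebras}, with no assumption on the radical. Our purpose is to give a simpler proof of their theorem.

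\begin{thm}\label{thm: main}
Let $A$ be a prime monomial algebra over an arbitrary field. If $A$ is finitely presented, or more generally is an automaton algebra, then either $A$ is primitive, or $A$ is PI and has GK dimension one.
\end{thm}

The proof in \cite{BP} attaches a subalgebra $B$ to a state of the minimal automaton of $A$. It shows that $B$ is free, that $A$ is ``nearly free'' over $B$, and that every nonzero ideal of $A$ meets $B$, and it then lifts primitivity from $B$ to $A$. It relies on the primitivity of free algebras of finite and countable rank and on theorems of Myhill--Nerode, Kleene, and Small--Warfield. Okni\'nski \cite{Ok1} gave a second proof in the finitely presented case, based on a structure theorem for prime Rees factors of semigroups with a chain condition on annihilators.

A third route would go through Conjecture \ref{conj: tri} itself, which is quoted in \cite[\S 3.4]{Gr} as a theorem of \cite{Ok2}. In that generality, however, the statement fails. We give a short counterexample in an appendix, which plays no part in our proof.\footnote{We have not had access to the full texts of \cite{Ok1, Ok2}. The appendix concerns the statement as it appears in \cite{BP} and \cite{Gr}.}

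Our proof uses none of the results above. We write down a monoid $T$ of nonzero words and regard its characteristic function as a linear functional $\lambda$ on $A$. A single comparison of two words, which gives identity (\ref{eq: key}) below, shows that the right ideal $\{g : \lambda(gA)=0\}$ is comaximal with every nonzero ideal. This gives primitivity at once.

The surrounding steps are not new. The monoid of Lemma \ref{lem: cover} and the division into two cases correspond to the state subalgebra and the two cases of \cite{BP}. The proof of that lemma is the usual construction of a synchronizing word for a sofic shift (see \cite[Chapter 3]{LM}). The matrices in Lemma \ref{lem: periodic} are standard (cf.\ \cite{BBL}). The strategy of building a comaximal one-sided ideal from an infinite family of marker words goes back to Formanek's work on group rings \cite{Fo}. Our contribution is the choice of $T$ and identity (\ref{eq: key}).

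Section 2 extracts a monoid from the finiteness hypothesis. Section 3 records one sufficient condition for each side of the dichotomy, and Section 4 proves the theorem.

\section{Words and automaton algebras}

In this section we make our only use of primeness and of finiteness. We write $\Sigma^*$ for the monoid of words on $\Sigma$, with empty word $1$, and $|w|$ for the length of $w$. Subwords are always contiguous. Throughout, $L$ denotes the set of words that are nonzero in $A$. It is a basis of $A$ and is closed under taking subwords. If $A$ is prime, then for all $u,v\in L$ there is a word $p$ with $upv\in L$, because $uAv\ne 0$.

\begin{defn}
The algebra $A$ is an \emph{automaton algebra} if $L$ is recognized by a finite state automaton. That is, there are a finite set $Q$ on which $\Sigma^*$ acts on the right, a state $q_0\in Q$, and a subset $F\subseteq Q$ with $L=\{w : q_0\cdot w\in F\}$.
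\end{defn}

For a word $u$ we put $L(u)=\{w\in\Sigma^* : uw\in L\}$.

\begin{rem}\label{rem: finite}
If $A$ is an automaton algebra or is finitely presented, then there are only finitely many sets $L(u)$ with $u\in L$.
\end{rem}
\noindent{\bf Proof.} In the first case $L(u)$ depends only on $q_0\cdot u$. In the second, $I$ is generated by words of length at most some $r$, and $L(u)$ depends only on the last $r$ letters of $u$ (on all of $u$ if $|u|<r$). \qed

\begin{defn}
A submonoid $S$ of $\Sigma^*$ \emph{covers} $A$ if $L$ is exactly the set of subwords of elements of $S$.
\end{defn}

For $S\ne\{1\}$, this says that $L$ is the language of a coded system in the sense of Blanchard and Hansel \cite{BH}.

\begin{lem}\label{lem: cover}
If $A$ is prime and there are only finitely many sets $L(u)$ with $u\in L$, then some submonoid of $\Sigma^*$ covers $A$.
\end{lem}
\noindent{\bf Proof.} Among the words of $L$ choose $u$ with $L(u)$ minimal under inclusion, and let
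$$S \ = \ \{s\in\Sigma^* : L(us)=L(u)\}.$$
For $s,s'\in S$ we have $uss'w\in L\iff us'w\in L\iff uw\in L$, so $S$ is a monoid. If $s\in S$, then $1\in L(u)=L(us)$, so $us$ and all its subwords lie in $L$. Conversely, let $v\in L$. By primeness there are words $p,r$ with $upvru\in L$. As this word ends in $u$, we have $L(upvru)\subseteq L(u)$. Minimality gives equality, and so $pvru\in S$. \qed

\section{Criteria for primitivity and polynomial identities}

In this section we recall two standard facts and their proofs. A ring is \emph{right primitive} when some simple right module has zero annihilator.

\begin{rem}\label{rem: comax}
Suppose that $A$ has a proper right ideal $J$ with $J+AfA=A$ for every nonzero $f\in A$. Then $A$ is right primitive.
\end{rem}
\noindent{\bf Proof.} Let $K$ be a maximal right ideal containing $J$. If $f$ annihilates the simple module $A/K$, then $J+AfA\subseteq K$, and so $f=0$. \qed

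\begin{lem}\label{lem: periodic}
If $L$ is the set of subwords of the powers of a nonempty word $b$, then $A$ is PI and has GK dimension one.
\end{lem}
\noindent{\bf Proof.} Write $b=b_1\cdots b_m$ with $b_i\in\Sigma$, and read all indices modulo $m$. The words of length $n$ in $L$ are the words $b_i\cdots b_{i+n-1}$. Their number lies between $1$ and $m$, so $A$ has GK dimension one.

Let $E_{i,j}$ denote the matrix units, and map $k\{\Sigma\}$ to $M_m(k[z])$ by sending each letter $x$ to $\sum_{i:\, b_i=x} zE_{i,i+1}$. A word $w$ of length $n$ goes to the sum of the terms $z^nE_{i,i+n}$ for which $w=b_i\cdots b_{i+n-1}$. This sum is nonempty precisely when $w\in L$, and different words have no term in common. Hence $A$ embeds in the PI algebra $M_m(k[z])$. \qed

\section{Proofs}

By Remark \ref{rem: finite} and Lemma \ref{lem: cover}, Theorem \ref{thm: main} is a special case of the following result.

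\begin{thm}\label{thm: general}
Let $A$ be a monomial algebra that is covered by a submonoid $S$ of $\Sigma^*$. Then either $A$ is primitive, or $A$ is PI and has GK dimension one.
\end{thm}
\noindent{\bf Proof.} We distinguish two cases.

\vskip 2mm
\noindent{\bf Case I:} Distinct words of $S$ have distinct lengths.
\vskip 2mm
\noindent If $S=\{1\}$, then $A=k$ is primitive. Otherwise fix a nonempty word $b\in S$. For each $s\in S$, the elements $s^{|b|}$ and $b^{|s|}$ of $S$ have the same length and are therefore equal. Thus $L$ is the set of subwords of the powers of $b$, and Lemma \ref{lem: periodic} applies.

\vskip 2mm
\noindent{\bf Case II:} There are $a,b\in S$ with $a\ne b$ and $|a|=|b|$.
\vskip 2mm
\noindent Reversing all words preserves the hypotheses and replaces $A$ by its opposite ring, so we need only prove right primitivity.

List the words of $L$ as $v_1,v_2,\ldots$ in order of nondecreasing length. The proper prefixes of $v_n$ come before it in the list, so $|v_n|<n$. Choose words $p_n,r_n$ with $p_nv_nr_n\in S$, and put
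$$t_n \ = \ a^nb,\qquad c_n \ = \ t_n\,p_nv_nr_n\,t_n .$$
Let $T\subseteq S$ be the monoid generated by $c_1,c_2,\ldots$. Since $a$ and $b$ are different words of the same length, no $t_n$ is a prefix of another. Hence
\begin{equation}\label{eq: prefix}
\text{every word of $T$ that begins with $t_n$ lies in $c_nT$.}
\end{equation}
Because $T\subseteq L$, there is a linear map $\lambda:A\to k$ that takes the value $1$ on the words of $T$ and $0$ on all other words. We claim that for every word $w$,
\begin{equation}\label{eq: key}
\lambda(t_np_n\,v_i\,r_nt_n\,w) \ = \
\begin{cases}
\lambda(w) & \text{if } i=n,\\
0 & \text{if } i<n.
\end{cases}
\end{equation}

For $i=n$ this says that $c_nw\in T$ if and only if $w\in T$, which follows from (\ref{eq: prefix}). Now let $i<n$, and suppose that $t_np_nv_ir_nt_nw\in T$. By (\ref{eq: prefix}) this word begins with $c_n$. Cancelling $t_np_n$, we find that
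$$v_i\,r_n\,t_n\,w\quad\text{begins with}\quad v_n\,r_n\,t_n .$$
As $v_i\ne v_n$, the difference $d=|v_n|-|v_i|$ cannot be zero, so $0<d<n$. The display exhibits two occurrences of $t_n$ in one word, shifted by $d$ letters. Therefore letters of $t_n$ at distance $d$ agree, and hence so do letters of $t_n$ at distance $d|a|$. View $t_n=a^nb$ as $n+1$ blocks of length $|a|$. Its last block $b$ then equals the block $d$ places earlier, which is $a$. This contradiction proves (\ref{eq: key}).

Let $J=\{g\in A : \lambda(gA)=0\}$. This is a right ideal, and it is proper since $\lambda(1)=1$. Up to a scalar, a nonzero element of $A$ has the form $f=v_n+\sum_{i<n}\alpha_iv_i$ with $\alpha_i\in k$. By (\ref{eq: key}) we have $\lambda(t_np_nfr_nt_nw)=\lambda(w)$ for every word $w$; that is,
$$1-t_np_n\,f\,r_nt_n \ \in \ J .$$
Thus $J+AfA=A$, and $A$ is right primitive by Remark \ref{rem: comax}. \qed

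\appendix
\section{An example}

Here we justify the comment on Conjecture \ref{conj: tri} made in the introduction. In a word on $x$ and $y$, call the number of $x$'s between two consecutive $y$'s a \emph{gap}.

\begin{ex}
Let $A=k\{x,y\}/I$, where $I$ is generated by the words
$$yx^{g_1}yx^{g_2}\cdots yx^{g_m}\,yx^my\qquad (m\ge1,\ \ 0\le g_1,\ldots,g_m<m).$$
Thus a word is zero exactly when some gap $m\ge 1$ is immediately preceded by $m$ smaller gaps. Then $A$ is prime and has zero Jacobson radical, but it is not PI and is neither left nor right primitive.
\end{ex}

\noindent{\bf Proof.} Let $u,v\in L$ and $N>|u|+|v|$. We claim that $ux^Nv$ and all the words $(ux^N)^n$ lie in $L$. In any one of these words, the gaps not lying within a copy of $u$ or $v$ share a common value $G\ge N$, and all other gaps are smaller. A generator of $I$ occurring in the word must contain such a gap, so it has $m=G$. Its first $m$ gaps then lie within one copy of $u$, which is impossible as $m>|u|$. This proves the claim. Taking leading words in the degree lexicographic order, we see that $A$ is prime.

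By a theorem of Bergman, the Jacobson radical of a $\mathbb{Z}$-graded ring is a graded ideal (see \cite[\S 2.5]{Ro}). Suppose that the radical of $A$ contains a nonzero homogeneous element $f$, and let $u\in L$ occur in $f$. For large $N$, the element $h=fx^N$ is homogeneous of positive degree, and it is not nilpotent since $(ux^N)^n$ occurs in $h^n$. Hence $1-h$ is not invertible, a contradiction.

For each $d$, the $d!$ products of the words $yx^{d+1},\ldots,yx^{2d}$ in all possible orders are distinct elements of $L$. So $A$ satisfies no multilinear identity and is not PI.

Finally, suppose that $M$ is a faithful simple right module, and fix a nonzero $e\in M$. Then $eP=M$ for every nonzero ideal $P$. Choose $f\in AyA$ with $ef=e$, and let $D$ be its degree. Next choose $g\in Ayx^{2D}yA$ with $eg=e$, and let $E$ be its degree. Take $n>D+E$. As $ef^ng=e$, we have $f^ng\ne0$. Thus $L$ contains a word $w_1\cdots w_nw$ with each $w_j$ occurring in $f$ and $w$ occurring in $g$. The prefix $w_1\cdots w_n$ has at least $n-1$ gaps, all smaller than $2D$, while $w$ has a gap equal to $2D$. The first gap $m\ge 2D$ of the whole word is therefore immediately preceded by at least $n-1$ smaller gaps. Since $m\le D+E\le n-1$, the word is zero, a contradiction. For a left module we choose $f$ and $g$ with $fe=ge=e$. Again $f^ng\neq 0$, and the same contradiction follows. \qed

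\end{document}
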